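\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{princ}[thm]{Principle}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ltwo}{\mathsf{L}_{2}}
\newcommand{\RCAo}{\mathsf{RCA}_{0}^{\omega}}
\newcommand{\ACAo}{\mathsf{ACA}_{0}^{\omega}}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\WKL}{\mathsf{WKL}_{0}}
\newcommand{\Zo}{\mathsf{Z}_{2}^{\omega}}
\newcommand{\ID}{\mathsf{ID}^{\omega}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\GLUE}{\mathsf{GLUE}}
\newcommand{\NIN}{\mathsf{NIN}}
\newcommand{\NLE}{\mathsf{NLE}}
\newcommand{\NFE}{\mathsf{NFE}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PAC}{\mathsf{PAC}}
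\newcommand{\DIM}{\mathsf{DIM}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{A dichotomy theorem for third-order Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that many third-order theorems of analysis follow from the second-order Big Five, while close variants of the same theorems imply $\NIN$, the statement that there is no injection from $[0,1]$ to $\N$. We prove that this divide is an instance of a dichotomy for \emph{all} $\Pi^2_1$-sentences. Each such sentence either follows from induction and true statements about numbers and reals, or implies one fixed weak form of $\NIN$, given a suitable true existence statement. If definable functions may be glued together from their restrictions to sequences, the weak form can be replaced by $\NIN$ itself. An open game on the reals decides the side on which a sentence falls. Its finite approximations determine exactly which second-order theories prove the sentence. We also show that countable choice cannot be added to the base theory. In particular, the theorem that $\R$ has uncountable dimension over $\Q$ is unprovable in $\Zo+\QFAC^{0,1}$, yet strictly weaker than $\NIN$.
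\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Short summary}
In \cite{big}, Normann and Sanders sort a long list of third-order theorems into two groups. Those in the first group are provable from the Big Five of Reverse Mathematics (RM). Those in the second imply
\[
\NIN:\quad\text{there is no injection from $[0,1]$ to $\N$},
\]
which is unprovable in the conservative extension $\Zo$ of full second-order arithmetic. They suggest that this is the basic division of the subject \cite[\S2.8.1]{big}, and they leave it unexplained \cite[\S1.2]{big}. We turn their observation into a theorem.

The theorem concerns $\Pi^2_1$-sentences, which say that all third-order objects have some second-order property. It involves three notions, defined in Section~\ref{axioms}.
\begin{itemize}
\item The theory $\Conv$ is a generous rendering of `conventional comprehension plus induction'. It contains $\Zo$ and true second-order arithmetic.
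\item The principle $\NLE$, for `no local enumeration', is a weak form of $\NIN$.
\item The scheme $\GLUE$ says that a definable function on the reals exists as soon as its restriction to every sequence exists.
\end{itemize}

\begin{thm}[Dichotomy]\label{main}
For every $\Pi^2_1$-sentence $T$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\Conv$ proves $T$.
\item[(b)] $\Conv$ proves $T\to\NLE$, and $\Conv+\GLUE$ proves $T\to\NIN$.
\end{enumerate}
Moreover, $\Conv+\GLUE$ proves the same $\Pi^2_1$-sentences as $\Conv$, and neither theory proves $\NLE$ or $\NIN$.
\end{thm}
In this sense, the uncountability of the reals is the weakest third-order theorem that conventional means cannot prove.

\subsection{Aim and motivation}
A typical example from \cite{big} is Cousin's lemma. For quasi-continuous functions it is equivalent to weak K\"onig's lemma, and for the closely related cliquish functions it implies $\NIN$ \cite[Theorems 2.14 and 2.34]{big}. Later work relates such differences to the informal notion of a `second-order-ish' function class \cite{two}; see also \cite{abyss}. These accounts proceed class by class, and they do not exclude theorems that belong to neither group. Our aim is a criterion that applies to all $\Pi^2_1$-sentences at once.

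To each such sentence $T$ we attach a game. One player samples an alleged counterexample on a sequence of points in each round, and tries to expose a contradiction. The second-order sentence $T_n$ says that he can do so within $n$ rounds. The sentence $T^*$, which has no third-order quantifiers, says that he can do so eventually. We prove the following.
\begin{itemize}
\item For any second-order theory $S\supseteq\ACA$, the system $\ACAo+S$ proves $T$ if and only if $S$ proves some $T_n$ (Theorem~\ref{finite}).
\item A fixed recursively axiomatised theory proves
\[
T^*\ \to\ T\qquad\text{and}\qquad T\ \to\ (T^*\vee\NIN)
\]
(Theorem~\ref{sandwich}). This is the formal core of Theorem~\ref{main}.
\item Adding $\GLUE$ and the continuum hypothesis to $\Conv$ yields no new $\Pi^2_1$-theorems, but makes the second group collapse. Cousin's lemma, the Jordan decomposition theorem and countable choice all become \emph{equivalent} to $\NIN$ (Corollary~\ref{bigtwo}).
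\item Countable choice changes the picture. In \cite{coding,numerical}, $\NIN$ is described as the weakest natural theorem unprovable in $\Zo+\QFAC^{0,1}$. We give a strictly weaker one (Theorem~\ref{dim}). If $V=L$, then over $\Conv+\QFAC^{0,1}$ there is no weakest one at all (Theorem~\ref{nothreshold}).
\end{itemize}
These results explain when a third-order theorem reduces to second-order arithmetic. They do not explain why the resulting second-order sentences so often land in the Big Five.

\smallskip

Several ingredients are borrowed. The game is a variant of the normal form of Svenonius and Vaught \cite{sven,vaught}. The use of its finite approximations in recursively saturated models is classical \cite{BS}, as is its analysis by inductive definitions \cite{mosch}. Our type structures are related to the Banach--Mazur functionals \cite{LN} and to Hunter's term models \cite{hunter}. Models of $\Zo+\neg\NIN$, with and without choice, are due to Normann and Sanders \cite{unc,choice}, and Sanders has shown that $\ACAo+\neg\NIN$ does not prove $\mathsf{ATR}_0$ \cite[Theorem~3.12]{coding}. Finally, Theorem~\ref{main} parallels Woodin's theorem that, given large cardinals, the continuum hypothesis decides all $\Sigma^2_1$-sentences as far as forcing is concerned \cite{woodin}. The new point is that one play of the game against \emph{all} reals can be carried out inside a weak theory, using nothing more than a witness to the countability of the reals.

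\subsection{Preliminaries}
\subsubsection{Language and conventions}
We use Kohlenbach's base theory $\RCAo$ from \cite{kohl}, whose only recursor is $\mathbf{R}_0$, and put $\ACAo\equiv\RCAo+(\exists^2)$. The system $\Zo$ adds functionals $\mathsf{S}^2_k$ deciding $\Sigma^1_k$-formulas, and $\QFAC^{0,1}$ is countable choice of reals for quantifier-free formulas; see \cite[Appendix A]{big}. The language $\Ltwo$ of second-order arithmetic is taken with function variables. The metatheory is $\mathsf{ZFC}$, and \emph{true} means true in the full type structure.

Unless we mention $\R$ or $[0,1]$, a \emph{real} is an element of $\N^\N$. We identify a real $x$ with the sequence of its \emph{columns} $(x)_i:=\lambda n.x(\langle i,n\rangle)$. Each finite sequence of reals is coded by a unique real, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. \emph{Cantor's argument} is the fact that every sequence omits a real. Since $\exists^2$ defines injections in both directions between $[0,1]$ and $\N^\N$, we may read $\NIN$ as saying that there is no injection from $\N^\N$ to $\N$.

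\begin{defi}
The language $\Ltwo(F)$ extends $\Ltwo$ by atomic formulas $F(x)=n$, where $x$ and $n$ are variables for a real and a number. A \emph{$\Pi^2_1$-sentence} has the form $(\forall F^2)\varphi(F)$, where $\varphi$ is an $\Ltwo(F)$-sentence. A \emph{$\Sigma^2_1$-sentence} has the form $(\exists F^2)\varphi(F)$.
\end{defi}
Over $\ACAo$, finitely many functionals from reals to numbers or reals can be coded into one $F$, and nested terms can be eliminated by quantifiers. Continuous and monotone functions on $[0,1]$ can be replaced by codes. Hence the boundedness, supremum, covering and decomposition theorems of \cite{big} are $\Pi^2_1$, as are $\NIN$ and $\QFAC^{0,1}$.

\subsubsection{Some axioms}\label{axioms}
First, we describe the base theories. Let $\Phi(P,x)$ be an $\Ltwo$-formula whose only free variable is $x$, with an additional predicate $P$ of reals that occurs only positively. For each such $\Phi$ we introduce a predicate symbol $I_\Phi$, intended to denote the least fixed point of $\Phi$. A \emph{conventional sentence} is a sentence of $\Ltwo$ extended by these symbols. It therefore contains no third-order variables.

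\begin{defi}
The theory $\ID$ consists of $\ACAo$, in its original language, and the following axioms. Here $\chi$ is any formula of the extended finite-type language, with parameters.
\begin{itemize}
\item Closure: $(\forall x)(\Phi(I_\Phi,x)\to I_\Phi(x))$.
\item Induction along $I_\Phi$: $(\forall x)(\Phi(\chi,x)\to\chi(x))\to(\forall x)(I_\Phi(x)\to\chi(x))$.
\item Induction for $\chi$ along every countable well-order, in particular along $\N$.
\end{itemize}
The theory $\Conv$ is $\ID$ together with all true conventional sentences and all true $\Sigma^2_1$-sentences.
\end{defi}
The axioms $(\mathsf{S}^2_k)$ are true $\Sigma^2_1$-sentences, so $\Conv$ contains $\Zo$.

\begin{princ}[$\GLUE$]
For every formula $\chi$, with parameters,
\[
\big[(\forall x)(\exists!n)\chi(x,n)\wedge(\forall z)(\exists v)(\forall i)\chi((z)_i,v(i))\big]\to(\exists F^2)(\forall x)\chi(x,F(x)).
\]
\end{princ}

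Second, we weaken $\NIN$. Informally, a local enumeration is a list of all reals such that from any $x$ one can compute the list up to a place where $x$ has been mentioned.

\begin{defi}
A \emph{local enumeration} is a functional $H$ from reals to finite sequences of reals such that
\begin{enumerate}
\item[(E1)] for all $x,y$, either $H(x)\sqsubseteq H(y)$ or $H(y)\sqsubseteq H(x)$;
\item[(E2)] every $x$ is a column of an entry of $H(x)$;
\item[(E3)] every $x$ is an entry of $H(y)$ for some $y$.
\end{enumerate}
It is \emph{bounded} if the lengths of the $H(x)$ are bounded by a number. The principle $\NLE$ says that there is no local enumeration, and $\NFE$ says that there is no bounded one.
\end{defi}

Finally, we use the continuum hypothesis in the following form.
\begin{princ}[$\CH$]
There are a linear order $\preceq$ of the reals without infinite descending sequences, and a functional $E$, such that the columns of $E(x)$ are exactly the reals $y\preceq x$.
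\end{princ}

\section{Main results}
\subsection{Introduction}
We define the game in Section~\ref{games} and construct the required models in Section~\ref{models}. Section~\ref{within} characterises provability from second-order axioms, and Section~\ref{beyond} contains the proof of Theorem~\ref{main}. The collapse to $\NIN$ is in Section~\ref{collapse}, and the results on choice are in Section~\ref{AC}.

\subsection{From third-order sentences to games and back}\label{games}
Fix a $\Pi^2_1$-sentence $T\equiv(\forall F)\varphi(F)$. Pass to prenex form, code numbers by reals, and insert dummy quantifiers. In this way $\neg\varphi(F)$ is equivalent to
\begin{equation}\label{nf}
\psi(F)\equiv(\forall x_1)(\exists y_1)\dots(\forall x_k)(\exists y_k)\,\theta\big(\vec x,\vec y,F(\vec x),F(\vec y)\big),
\end{equation}
where $k\geq1$, $\theta$ is arithmetical, and $F(\vec x)$ stands for $F(x_1),\dots,F(x_k)$. For $j\leq k$, let $\psi_j(x_1,y_1,\dots,x_j,y_j)$ be the result of deleting the first $2j$ quantifiers.

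\begin{defi}[The game for $T$]
In each round, \emph{Prover} plays a real $c$. Its first $k$ columns form his \emph{challenge} $\vec x$. Then \emph{Refuter} answers with a real $d$, read as a triple $(v,\vec y,\vec u)$ of a real, $k$ reals and $k$ numbers. We call $\vec y$ her \emph{response}. She thereby \emph{claims} that $F((c)_i)=v(i)$ for all $i$ and that $F(y_j)=u_j$ for $1\le j\leq k$.

A \emph{position} is a finite sequence of rounds $(c,d)$. It is \emph{safe} if
\begin{enumerate}
\item[(S1)] no two different values are claimed for the same real;
\item[(S2)] whenever two challenges agree in their first $j$ coordinates, so do the two responses;
\item[(S3)] in each round, $\theta$ holds of $\vec x$, $\vec y$ and the values claimed for them.
\end{enumerate}
Prover wins if an unsafe position is reached.
\end{defi}
Safety is an arithmetical property, and it passes to initial segments. Define $\Ltwo$-formulas by
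\[
\mathrm{Safe}_0(p)\equiv\text{`$p$ is a safe position'},\qquad
\mathrm{Safe}_{n+1}(p)\equiv(\forall c)(\exists d)\,\mathrm{Safe}_n(p*\langle(c,d)\rangle).
\]
For positions $p$, the formula $\mathrm{Safe}_{n+1}(p)$ implies $\mathrm{Safe}_n(p)$. Let $W$ be the predicate $I_\Phi$, where
\[
\Phi(P,p)\equiv\neg\mathrm{Safe}_0(p)\vee(\exists c)(\forall d)P(p*\langle(c,d)\rangle).
\]
We put
\[
T_n\equiv\neg\mathrm{Safe}_n(\langle\rangle)\qquad\text{and}\qquad T^*\equiv W(\langle\rangle).
\]
These sentences are obtained computably from $T$. By the closure axiom,
\begin{equation}\label{outside}
\begin{array}{c}
\text{a position outside $W$ is safe, and for every move $c$}\\
\text{there is an answer $d$ that again leads outside $W$.}
\end{array}
\end{equation}

The first lemma says that a counterexample to $T$ keeps Refuter safe.

\begin{lem}[$\ACAo$]\label{honest}
Assume $\psi(F)$. Call a position \emph{honest} if its claims are true of $F$, it satisfies \textup{(S2)}, and in each round $\psi_j(x_1,y_1,\dots,x_j,y_j)$ holds for all $j\leq k$. Then the empty position is honest, and honest positions are safe. In an honest position, every move has an answer leading to an honest position.
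\end{lem}
\begin{proof}
The first assertion is trivial. In an honest position, (S1) holds because the claims are true, and (S3) follows from $\psi_k$.

Now let Prover play $c$, with challenge $\vec x$. Let $j\leq k$ be largest such that $\vec x$ agrees with some earlier challenge in the first $j$ coordinates, with $j=0$ in the first round. Copy $y_1,\dots,y_j$ from the response to that challenge. Then $\psi_j(x_1,y_1,\dots,x_j,y_j)$ holds, so we can successively find $y_{j+1},\dots,y_k$ making $\psi_{j+1},\dots,\psi_k$ true. Put $v:=\lambda i.F((c)_i)$ and $\vec u:=F(\vec y)$.

It remains to check (S2). If $\vec x$ agrees with some earlier challenge in the first $i$ coordinates, then $i\leq j$. So that challenge agrees up to $i$ with the one from which we copied, and (S2) for the old position applies.
\end{proof}

The second lemma is a converse. A model $M$ of $\ACA$ has numbers $M_0$, possibly nonstandard, and reals $M_1$. A map $F:M_1\to M_0$ is \emph{amenable} if for every $z\in M_1$, the function $i\mapsto F((z)_i)$ belongs to $M_1$. Likewise, $G:M_1\to M_1$ is amenable if for every $z\in M_1$, some real of $M$ has the columns $G((z)_i)$ for $i\in M_0$.

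\begin{lem}\label{complete}
Let $M\models\ACA$, and let $\Pi$ be a set of safe positions of $M$, not necessarily definable. Suppose that $\Pi$ is linearly ordered by $\sqsubseteq$, and that Prover plays every real of $M$ in some member of $\Pi$. Then exactly one map $F:M_1\to M_0$ satisfies all claims made in $\Pi$. This map is amenable, and $(M,F)\models\psi(F)$.
\end{lem}
\begin{proof}
Any two rounds occurring in $\Pi$ occur in a common safe position, so the claims are consistent by (S1). Every real is a column of some real, and hence receives a value. This defines $F$. The answer to the move $z$ contains the function $i\mapsto F((z)_i)$, so $F$ is amenable.

Call $(x_1,y_1,\dots,x_j,y_j)$ \emph{played} if $j=0$, or if it consists of the first $j$ coordinates of the challenge and response of a round in $\Pi$. We show by downward induction on $j$ that played tuples satisfy $\psi_j$. For $j=k$, this is (S3).

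Let $j<k$, let $(x_1,y_1,\dots,x_j,y_j)$ be played, and let $x_{j+1}$ be arbitrary. Some real has $x_1,\dots,x_{j+1}$ as its first columns, and Prover plays it in $\Pi$. By (S2), the response begins with $y_1,\dots,y_j$. Let $y_{j+1}$ be its next coordinate. The extended tuple is played, so it satisfies $\psi_{j+1}$. As $x_{j+1}$ was arbitrary, $\psi_j$ holds. The case $j=0$ is $\psi(F)$.
\end{proof}

\subsection{Models in which the reals are countable}\label{models}
First, we locate $\NLE$ among the other principles.

\begin{lem}[$\ACAo$]\label{basic}
Each of $\NIN$ and $\QFAC^{0,1}$ implies $\NLE$, and $\neg\NLE$ implies $\CH$. Moreover, $\ID$ proves $\NFE$.
\end{lem}
\begin{proof}
Let $H$ be a local enumeration. By (E1), the $H(x)$ are initial segments of one list $c_0,c_1,\dots$. Let $Y(x)$ be the lexicographically least pair $(m,i)$ with $x=(c_m)_i$. By (E2), $\exists^2$ finds this pair from $H(x)$. So $Y$ is an injection into $\N\times\N$, and $\NIN$ fails. Order the reals lexicographically by their $Y$-values. The predecessors of $x$ can be read off from $H(x)$, so $\CH$ holds.

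Given $\QFAC^{0,1}$, choose $y_m$ such that the constant function $m$ is an entry of $H(y_m)$. If the lengths of the $H(y_m)$ were bounded, a longest one would have infinitely many entries. So they are unbounded, and together the $H(y_m)$ list all reals. This contradicts Cantor's argument.

Finally, if $H$ is bounded, full induction provides a longest $H(x)$. By (E3), it lists all reals, which is again impossible.
\end{proof}

Second, we need to extend second-order models to all finite types. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{types}
Let $M\models\ACA$, and let $\CC$ be a set of maps $M_1\to M_1$ such that
\begin{itemize}
\item $\CC$ contains all maps that are arithmetically definable with parameters;
\item $\CC$ is closed under composition and pairing;
\item for each $G\in\CC$ there is $G^\infty\in\CC$ with $(G^\infty(z))_i=G((z)_i)$ for all $z,i$.
\end{itemize}
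Then there is a model $A(M,\CC)$ of $\ACAo$ with second-order part $M$ whose objects of type $1\to1$ are exactly the members of $\CC$.
\end{lem}
The set of all amenable maps meets these conditions. For the last one, note that a sequence of sequences is coded by a single sequence. We write $A(M)$ for the resulting model. It contains every amenable $F:M_1\to M_0$, and therefore satisfies $\GLUE$ for all formulas.

\begin{lem}\label{countable}
If $M\models\ACA$ is countable, then $A(M)\models\neg\NLE$. If $M_0$ is also nonstandard, then $A(M)\models\neg\NFE$.
\end{lem}
\begin{proof}
List $M_1$ externally as $c_0,c_1,\dots$. Put $H(x):=\langle c_0,\dots,c_n\rangle$, where $n$ is least such that $x$ is a column of $c_n$. Then (E1) and (E2) hold. For (E3), Cantor's argument gives a real $y$ that is not a column of any of $c_0,\dots,c_n$, and then $c_n$ is an entry of $H(y)$.

If $z=c_m$, then each $H((z)_i)$ is an initial segment of $\langle c_0,\dots,c_m\rangle$. Which segment it is depends arithmetically on $i$ and these finitely many parameters. So $H$ is amenable. Any nonstandard number bounds it.
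\end{proof}

\begin{thm}\label{standard}
The theory $\Conv+\GLUE+\CH+\neg\NLE+\neg\NIN$ has an $\omega$-model.
\end{thm}
\begin{proof}
Let $\mathfrak N$ be the structure $(\N,\N^\N)$ expanded by the following countably many objects:
\begin{itemize}
\item the least fixed points $I_\Phi$;
\item the relations $y<_\Phi x$, meaning that $y$ enters $I_\Phi$ at an earlier stage than $x$;
\item one witness for each true $\Sigma^2_1$-sentence.
\end{itemize}
Let $M$ be a countable elementary substructure of $\mathfrak N$, and interpret $I_\Phi$ in $A(M)$ by its restriction to $M$.

By elementarity, the closure axioms and all true conventional sentences hold. The chosen witnesses restrict to amenable maps, so the true $\Sigma^2_1$-sentences hold as well. Well-orders of $M$ are true well-orders, so induction along them holds for all formulas.

For induction along $I_\Phi$, let $X\subseteq M_1$ be closed under $\Phi$ as interpreted in $M$. Suppose that $x\in(I_\Phi\cap M_1)\setminus X$ has least possible stage. By elementarity, $M$ satisfies $\Phi(\{y:y<_\Phi x\},x)$. All $y<_\Phi x$ in $M$ belong to $X$. By positivity $M$ satisfies $\Phi(X,x)$, so $x\in X$, a contradiction.

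Thus $A(M)\models\Conv+\GLUE$. The rest follows from Lemmas~\ref{countable} and~\ref{basic}.
\end{proof}

\subsection{Within the Big Five}\label{within}
We now determine which second-order theories prove a given $\Pi^2_1$-sentence $T$.

\begin{thm}\label{finite}
For any $\Ltwo$-theory $S\supseteq\ACA$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ proves $T_n$ for some $n$.
\item[(ii)] $\ACAo+S$ proves $T$.
\item[(iii)] $\ACAo+S+\GLUE+\neg\NLE$ proves $T$.
\end{enumerate}
\end{thm}
\begin{proof}
Given $\psi(F)$, applying Lemma~\ref{honest} $n$ times shows that honest positions satisfy $\mathrm{Safe}_n$. Hence $\ACAo$ proves $T_n\to T$, and (i) implies (ii). Trivially (ii) implies (iii).

Suppose that (i) fails. Since $T_n$ implies $T_{n+1}$, the theory $S+\{\neg T_n:n\in\N\}$ is consistent. Let $M$ be a countable recursively saturated model of it. Call a position of $M$ \emph{good} if it satisfies $\mathrm{Safe}_n$ for every standard $n$. The empty position is good. If $p$ is good and $c\in M_1$, then
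\[
\{\mathrm{Safe}_n(p*\langle(c,d)\rangle):n\in\N\}
\]
is a finitely satisfiable recursive type in the variable $d$. So some answer to $c$ leads to a good position.

Let Prover play all reals of $M$ in an external order of type $\omega$, and let Refuter stay in good positions. Lemma~\ref{complete} gives an amenable $F$ with $\psi(F)$, so $A(M)\models\neg T$. By Lemma~\ref{countable}, $A(M)$ shows that (iii) fails.
\end{proof}
In particular, no consistent second-order theory proves $\NIN$ over $\ACAo$.

\smallskip

Next, we descend to $\RCAo$, using the case distinction $(\exists^2)\vee\neg(\exists^2)$ as in \cite{big}. Let $T$ have the form $(\forall f:[0,1]\to\R)\chi(f)$, where $\chi$ has only number and real quantifiers, and mentions $f$ only in comparisons of values $f(x)$ with rationals. Let $T^c$ be the $\Ltwo$-sentence that asserts $\chi$ for all RM-codes of continuous functions on $[0,1]$.

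\begin{cor}\label{wkl}
Let $T$ be as just described and let $S\supseteq\WKL$ be an $\Ltwo$-theory. Then $\RCAo+S$ proves $T$ if and only if $S$ proves $T^c$ and $S+\ACA$ proves some $T_n$.
\end{cor}
\begin{proof}
Suppose that $\RCAo+S$ proves $T$. Every code denotes a third-order function \cite[Theorem 2.2]{big}, so $\RCAo+S$ proves $T^c$. Since $\RCAo$ is conservative over $\mathsf{RCA}_0$ \cite[\S3]{kohl}, so does $S$. Theorem~\ref{finite} provides $n$.

For the converse, argue in $\RCAo+S$. If $(\exists^2)$ holds, then $T$ follows from $T_n$. Otherwise every $f:[0,1]\to\R$ is continuous \cite[\S3]{kohl}. Then $f$ has a code by weak K\"onig's lemma \cite[Corollary 2.5]{big}, and $T$ follows from $T^c$.
\end{proof}

\subsection{Beyond the Big Five}\label{beyond}
We first prove the formal version of the dichotomy, which makes no reference to truth.

\begin{thm}\label{sandwich}
Let $T$ be a $\Pi^2_1$-sentence.
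\begin{enumerate}
\item[(i)] $\ID$ proves $T^*\to T$.
\item[(ii)] $\ID+\GLUE$ proves $T\to(T^*\vee\NIN)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), assume $\psi(F)$ and let $\chi(p)$ say that $p$ is not an honest position. By Lemma~\ref{honest}, $\Phi(\chi,p)$ implies $\chi(p)$. By induction along $W$, no honest position is in $W$. The empty position is honest, so $T^*$ fails.

For (ii), work in a model of $\ID+\GLUE+\neg T^*$ with an injection $Y$ from the reals to $\N$. Call a position \emph{canonical} if it and all its initial segments lie outside $W$, and in each round
\begin{itemize}
\item Prover plays the real of least $Y$-value that he has not yet played;
\item Refuter gives the answer of least $Y$-value among those leading outside $W$.
\end{itemize}
The empty position is canonical. By \eqref{outside} and the least number principle, every canonical position has exactly one canonical extension by one round. By induction, there is exactly one canonical position of each length, and these are linearly ordered by $\sqsubseteq$. The $Y$-values of Prover's moves increase strictly and skip no real. So he plays $x$ within the first $Y(x)+1$ rounds.

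Lemma~\ref{complete} therefore applies to the set of canonical positions. The resulting map $F$ is amenable. It is also definable: $F(x)=n$ holds if and only if some canonical position claims so. By $\GLUE$, the map $F$ exists in the model. Since $\psi(F)$ holds, $T$ fails.
\end{proof}

Second, we dispense with $\GLUE$ and induction by using a local enumeration. A \emph{strategy} is a functional $\tau$ that maps each finite sequence $s$ of reals to a position in which Prover's moves are $s$, such that $s\sqsubseteq t$ implies $\tau(s)\sqsubseteq\tau(t)$.

\begin{thm}[$\ACAo$]\label{local}
Let $H$ be a local enumeration, and let $\tau$ be a strategy such that $\tau(H(x))$ is safe for all $x$. Then $T$ is false.
\end{thm}
\begin{proof}
Work in a model and put $\Pi:=\{\tau(H(x)):x\in M_1\}$. By (E1) and (E3), Lemma~\ref{complete} applies and yields a map $F$ with $\psi(F)$. By (E2), the position $\tau(H(x))$ contains a claim about $x$. This claim can be located using $\exists^2$. Hence $F$ is defined by a term in $\tau$, $H$ and $\mu^2$, and belongs to the model.
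\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $T^*$ is true, it is an axiom of $\Conv$, and (a) follows from Theorem~\ref{sandwich}(i).

Suppose that $T^*$ is false. Then $\neg T^*$ is an axiom of $\Conv$, so $\Conv+\GLUE$ proves $T\to\NIN$ by Theorem~\ref{sandwich}(ii). By \eqref{outside} and the Axiom of Choice in the metatheory, there is a strategy all of whose values are safe. The statement that such a strategy exists is thus a true $\Sigma^2_1$-sentence. By Theorem~\ref{local}, this sentence and $\ACAo$ prove $T\to\NLE$. So (b) holds.

By Theorem~\ref{standard}, $\Conv+\GLUE+\CH$ proves neither $\NLE$ nor $\NIN$. Hence (a) and (b) exclude each other. Moreover, a $\Pi^2_1$-sentence provable in $\Conv+\GLUE+\CH$ cannot satisfy (b), so it is provable in $\Conv$.
\end{proof}

Third, the same method gives a dichotomy with no induction in the base theory. The threshold is then $\NFE$, which by Lemma~\ref{basic} is itself a fragment of induction.

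\begin{thm}\label{nfe}
For every $\Pi^2_1$-sentence $T$, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\ACAo$ proves $T$ from a true $\Ltwo$-sentence.
\item[(b)] $\ACAo$ proves $T\to\NFE$ from a true $\Sigma^2_1$-sentence.
\end{enumerate}
\end{thm}
\begin{proof}
If some $T_n$ is true, then (a) holds by Theorem~\ref{finite}. Otherwise, there is a sequence $(\tau_N)_{N\in\N}$ of strategies such that $\tau_N(s)$ is safe whenever $s$ has length at most $N$. The existence of such a sequence is a true $\Sigma^2_1$-sentence. Given a local enumeration bounded by $N$, apply Theorem~\ref{local} to $\tau_N$. This proves (b).

Let $M$ be a countable nonstandard model elementarily equivalent to the structure $\mathfrak N$ from the proof of Theorem~\ref{standard}. Then $A(M)$ satisfies all true $\Ltwo$- and $\Sigma^2_1$-sentences. It satisfies $\neg\NFE$ by Lemma~\ref{countable}. So (a) and (b) exclude each other.
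\end{proof}
Thus the true $\Sigma^2_1$-sentences prove no more $\Pi^2_1$-sentences over $\ACAo$ than true second-order arithmetic does. Also, some induction is needed in Theorem~\ref{main}. Indeed, $\NFE$ follows from no true second-order sentence, but is provable in $\Conv$ and so does not imply $\NLE$.

\begin{rem}[Slight variations]
For the theorems that \cite{big} proves from the Big Five without choice or extra induction, Prover wins in a fixed number of rounds, by Theorem~\ref{finite}. For those that imply $\NIN$ over $\ID$, Refuter can stay safe forever, by Theorems~\ref{sandwich} and~\ref{standard}.

Here is an informal illustration for Cousin's lemma. If the gauge $\Psi$ is to be quasi-continuous, Prover first asks for its values on the rationals. If the associated intervals cover $[0,1]$, he names a finite subcover. If they miss a point $x$, he challenges quasi-continuity at $x$, and then names a rational in the interval that Refuter offers. If $\Psi$ is only to be cliquish, Refuter gives each new point a fresh value $2^{-n-5}$ and keeps infinitely many $n$ in reserve. What separates the two classes is whether countably many values can corner her.
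\end{rem}

\subsection{Equivalences for the uncountability of the reals}\label{collapse}
Theorem~\ref{main} gives a common lower bound for all hard theorems. We now show that, with $\GLUE$ and $\CH$, it is also an upper bound for those of ordinary analysis.

\begin{princ}[$\PAC$]
For every $\Ltwo(F)$-formula $\chi$, with parameters including $F$,
\[
(\forall n)(\exists y)\chi(n,y)\to(\exists z)(\forall n)\chi(n,(z)_n).
\]
\end{princ}
This scheme of \emph{projective choice} implies $\QFAC^{0,1}$, and comprehension on $\N$ for all $\Ltwo(F)$-formulas. It suffices for the usual proofs of Cousin's lemma, the Jordan decomposition theorem and the supremum principles in \cite{big}.

\begin{thm}[$\ID+\GLUE+\CH$]\label{pac}
$\NIN$ is equivalent to $\PAC$.
\end{thm}
\begin{proof}
Given $\PAC$ and an injection $Y$ from the reals to $\N$, choose for each $n$ a real with $Y$-value $n$ if there is one. The resulting sequence contains all reals, contradicting Cantor's argument.

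Conversely, assume $\NIN$ and fix $\preceq$ and $E$ as in $\CH$. For each $x$, the restriction of $\preceq$ to the columns of $E(x)$ is a countable well-order. By transfinite induction, every nonempty definable class of reals has a $\preceq$-least member. We first prove, for every formula $\chi$, that
\begin{equation}\label{coll}
(\forall n)(\exists y)\chi(n,y)\to(\exists w)(\forall n)(\exists j)\chi(n,(w)_j).
\end{equation}
Let $y_n$ be the $\preceq$-least witness for $n$. By induction, each finite sequence $\langle y_0,\dots,y_n\rangle$ exists. If some $x$ satisfies $y_n\preceq x$ for all $n$, then $w=E(x)$ is as required.

Suppose there is no such $x$. For each $x$, let $n(x)$ be the least $n$ with $x\preceq y_n$. Put $Y(x):=\langle n(x),j\rangle$, where $j$ is least with $x=(E(y_{n(x)}))_j$. This is a definable injection. To see that it is amenable, fix $z$. By Cantor's argument, some $x$ is not a column of any $E((z)_i)$. Then $(z)_i\prec x$, and so $n((z)_i)\leq n(x)$, for all $i$. Hence $i\mapsto Y((z)_i)$ can be defined from $\langle y_0,\dots,y_{n(x)}\rangle$ using $E$, $\preceq$ and $\exists^2$. By $\GLUE$, the injection $Y$ exists, contradicting $\NIN$. This proves \eqref{coll}.

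Next, we show by induction on $\Ltwo(F)$-formulas $\chi$ that the set $\{i:\chi(\vec z_i)\}$ exists for every sequence $(\vec z_i)_{i\in\N}$ of tuples of parameters. Atomic formulas, connectives and number quantifiers are handled by $\exists^2$. Let $\chi(\vec z)\equiv(\exists y)\chi'(\vec z,y)$. Apply \eqref{coll} to $\chi'(\vec z_i,y)\vee\neg\chi(\vec z_i)$. This gives $w$ such that $\chi(\vec z_i)\leftrightarrow(\exists j)\chi'(\vec z_i,(w)_j)$ for all $i$. The right-hand side defines a set, by the induction hypothesis and $\exists^2$.

Finally, given the hypothesis of $\PAC$, take $w$ as in \eqref{coll}. The set of pairs $(n,j)$ with $\chi(n,(w)_j)$ exists, and we pick the least $j$ for each $n$.
\end{proof}

\begin{cor}\label{bigtwo}
Let $T$ be a $\Pi^2_1$-sentence provable in $\ACAo+\PAC$. Then $\ID+\GLUE+\CH$ proves
\[
T\leftrightarrow(T^*\vee\NIN).
\]
Over $\Conv+\GLUE+\CH$, which has the same $\Pi^2_1$-theorems as $\Conv$, the sentence $T$ is either provable or equivalent to $\NIN$.
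\end{cor}
\begin{proof}
Combine Theorems~\ref{sandwich} and~\ref{pac}. The conservation statement was established in the proof of Theorem~\ref{main}.
\end{proof}

\subsection{On the Axiom of Choice}\label{AC}
By Lemma~\ref{basic}, $\QFAC^{0,1}$ lies on the hard side of the dichotomy. In particular, $\Conv+\GLUE+\QFAC^{0,1}$ proves $\NIN$. On the other hand, $\Zo+\QFAC^{0,1}$ does not prove $\NIN$ \cite{unc}, so one may ask whether $\NIN$ is a threshold over the latter system. A textbook theorem shows that it is not.

\begin{princ}[$\DIM$]
There is no injective additive map from $\R$ to $\Q[X]$.
\end{princ}
This says that $\R$ does not embed into a $\Q$-vector space of countable dimension. It clearly follows from $\NIN$. The amalgamation of three conditions in the next proof is in the spirit of \cite{LZ}.

\begin{thm}\label{dim}
The system $\Zo+\QFAC^{0,1}$ proves neither $\DIM$ nor $\DIM\to\NIN$.
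\end{thm}
\begin{proof}
Provability is arithmetical, so we may assume $V=L$ for the first assertion. For the second we may assume that all projective sets have the Baire property, since this holds in a forcing extension of $L$ \cite{shelah}. The same construction is used in both cases. Elements of $\R$ are given by Cauchy sequences, chosen by a fixed Borel map.

\smallskip\noindent
\emph{Programs and conditions.}
A \emph{program} is a tuple $\pi=(g_0,\dots,g_r)$ of projective functions. Let $q$ be a partial map from reals to $\N$. On input $x$, the program computes
\[
z_j:=g_j(x,v_0,\dots,v_{j-1})\quad\text{and}\quad v_j:=\lambda i.q((z_j)_i)\qquad(j<r),
\]
and outputs $\pi^q(x):=g_r(x,v_0,\dots,v_{r-1})$. The columns of $z_j$ are its \emph{queries} in round $j$. The output is defined if all queries lie in $\dom q$.

A \emph{condition} is a pair $(p,K)$, where $p$ is an injection from a countable set of reals to $\N$ with coinfinite range, and $K\subseteq\N\setminus\ran p$ is finite. Conditions are coded by reals and are extended by enlarging both components.

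Let $M$ be a countable elementary substructure of $(\N,\N^\N)$. Take a chain of conditions in $M$ that meets every dense set of conditions of $M$ definable over $M$. Let $Y$ be the union of the first components. By elementarity, density can be checked in the real world.

Any condition can be extended to cover the columns of a given real, using every second number outside $\ran p\cup K$. Hence $Y$ is an amenable injection from $M_1$ to $\N$. For a program $\pi$ with parameters in $M$ and for $x\in M_1$, the value $\pi^Y(x)$ lies in $M$ and is already computed by some condition in the chain.

Let $\CC$ be the set of these maps $\pi^Y$. Programs can be composed, paired and run in parallel on all columns, so Lemma~\ref{types} applies. The model $A:=A(M,\CC)$ contains $Y$ and all $\mathsf{S}^2_k$. Hence $A\models\Zo+\neg\NIN$.

\smallskip\noindent
\emph{Countable choice.}
A quantifier-free formula in $n$ and $x$, with parameters from $A$, is equivalent to $\pi^Y(\langle n\rangle*x)(0)=0$ for some program $\pi$. Say that a condition $(p,K)$ \emph{has the witness $x$ for $n$} if $\pi^p(\langle n\rangle*x)(0)$ is defined and equal to $0$. We claim that every condition $(p,K)$ has an extension of one of two kinds:
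\begin{itemize}
\item for some $n$, no further extension has a witness for $n$;
\item for some sequence $(x_n)_{n\in\N}$, it has the witness $x_n$ for every $n$.
\end{itemize}
If there is no extension of the first kind, build a chain $(p_n,K_n)$ starting from $(p,K)$ such that $(p_{n+1},K_{n+1})$ has a witness $x_n$ for $n$ and $K_{n+1}\supsetneq K_n$. The range of $\bigcup_np_n$ avoids the infinite set $\bigcup_nK_n$. So $(\bigcup_np_n,K)$ is a condition of the second kind. By the claim and the choice of the chain, $A\models\QFAC^{0,1}$.

\smallskip\noindent
\emph{If $V=L$, then $\DIM$ fails in $A$.}
The elements of $\R$ outside the span of their $<_L$-predecessors form a Hamel basis. The map sending $x$ to its expansion $\sum_iq_ib_i$ in this basis is projective. So $x\mapsto\sum_iq_iX^{Y(b_i)}$ belongs to $A$, and it is additive and injective.

\smallskip\noindent
\emph{If projective sets have the Baire property, then $\DIM$ holds in $A$.}
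Fix a program $\pi$ with $r$ rounds, whose outputs we read as elements of $\Q[X]$, and a condition $(p,K)$. It suffices to find an extension $(p',K)$ and $x,y\in\R$ such that, with all values defined, either
\begin{equation}\label{goal}
\pi^{p'}(x)+\pi^{p'}(y)\neq\pi^{p'}(x+y),\qquad\text{or}\qquad x\neq y\text{ and }\pi^{p'}(x)=\pi^{p'}(y).
\end{equation}
Choose disjoint infinite sets $N^l_j\subseteq\N\setminus(\ran p\cup K)$ for $0\le l\leq4$ and $j<r$, leaving infinitely many of these numbers unused. By recursion on $j\leq r$, we construct countable injections $p_j\supseteq p$ and comeagre projective sets $X_j\subseteq\R$. We also construct countable injections $q^l_{j,x}$, for $1\leq l\leq4$ and $x\in X_j$, which depend projectively on $x$. They will satisfy the following.
\begin{enumerate}
\item[(1)] The map $p_j\setminus p$ takes values in $\bigcup_{i<j}N^0_i$, and $q^l_{j,x}$ takes values in $\bigcup_{i<j}N^l_i$. The domains of $p_j$ and $q^l_{j,x}$ are disjoint.
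\item[(2)] The map $p_j\cup q^l_{j,x}$ answers the first $j$ rounds of queries of $\pi$ on $x$.
\item[(3)] For each real $d$, the set $\{x\in X_j:d\in\dom q^l_{j,x}\}$ is meagre.
\end{enumerate}
Start with $p_0=p$, $X_0=\R$ and $q^l_{0,x}=\emptyset$. Given stage $j<r$, let $z^l(x)$ be the next sequence of queries in the run from (2). Let $D$ be the set of reals $d\notin\dom p_j$ such that $\{x\in X_j:(z^l(x))_i=d\}$ is nonmeagre for some $l$ and $i$. For fixed $l$ and $i$, these sets are disjoint and have the Baire property. So $D$ is countable. Extend $p_j$ to $p_{j+1}$ by mapping $D$ injectively into $N^0_j$.

Let $X_{j+1}$ consist of those $x\in X_j$ for which no $\dom q^l_{j,x}$ meets $D$. This set is comeagre by (3). For $x\in X_{j+1}$, extend $q^l_{j,x}$ to the columns of $z^l(x)$ that lie outside $\dom(p_{j+1}\cup q^l_{j,x})$. Send such a column to the $i$-th element of $N^l_j$, where $i$ is its least index. Then (1) and (2) are preserved. So is (3), because the new points lie outside $D\cup\dom p_j$.

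Write $q^l_x:=q^l_{r,x}$, and let $a_l(x)$ be the output of $\pi$ on $x$ relative to $p_r\cup q^l_x$. By (3), for each $x$ and all $l,l'$, the domain of $q^{l'}_y$ meets that of $q^l_x$ for only meagrely many $y$. By the Kuratowski--Ulam theorem, the set of such pairs $(x,y)$ is meagre. The maps $(x,y)\mapsto(x,x+y)$ and $(x,y)\mapsto(y,x+y)$ are homeomorphisms of $\R^2$. Hence, for comeagrely many $(x,y)$, both
\[
p_r\cup q^1_x\cup q^2_y\cup q^3_{x+y}\qquad\text{and}\qquad p_r\cup q^4_x\cup q^2_y\cup q^3_{x+y}
\]
form conditions with $K$. If none of them satisfies the first alternative of \eqref{goal}, then
\[
a_1(x)+a_2(y)=a_3(x+y)=a_4(x)+a_2(y)
\]
for comeagrely many $(x,y)$. So $a_1=a_4$ on a comeagre set. Since $\Q[X]$ is countable, $a_1$ and $a_4$ take one common constant value on a nonmeagre set $Z$. Pick $x\in Z$, and then $y\in Z\setminus\{x\}$ such that $q^1_x$ and $q^4_y$ have disjoint domains. Then $p':=p_r\cup q^1_x\cup q^4_y$ satisfies the second alternative of \eqref{goal}.
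\end{proof}

Finally, $\mathsf{ZFC}$ cannot prove a version of Theorem~\ref{main} with choice in the base theory, whatever threshold is proposed.

\begin{thm}\label{nothreshold}
Assume $V=L$. There are true $\Pi^2_1$-sentences $U_0$ and $U_1$ such that $\Conv+\QFAC^{0,1}$ proves $U_0\vee U_1$, but proves neither $U_0$ nor $U_1$. Hence, over this theory, every common consequence of the true unprovable $\Pi^2_1$-sentences is provable.
\end{thm}
\begin{proof}
Let $(A_\alpha)_{\alpha<\omega_1}$ be Jensen's $\diamondsuit$-sequence, which is definable over $L_{\omega_1}$. Put $S_0:=\{\alpha:0\in A_\alpha\}$ and $S_1:=\omega_1\setminus S_0$. Both sets are stationary. Among well-orders of $\N$, their codes are defined by an $\Ltwo$-formula and its negation. Let $U_i$ say that there is no isomorphism-invariant set of countable well-orders whose order types form a closed unbounded subset of $S_i$. This is true because $S_{1-i}$ is stationary.

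By \cite{BHK}, some forcing adds a closed unbounded subset of $S_i$ without adding reals. The full type structure of the extension satisfies $\QFAC^{0,1}+\neg U_i$. It also satisfies $\Conv$ as defined in the ground model, since the reals are unchanged. So $U_i$ is unprovable.

Now argue in $\Conv+\QFAC^{0,1}$, and suppose that $C_0$ and $C_1$ refute $U_0$ and $U_1$. These sets are disjoint. In a well-order $w$, define $a_0<_wa_1<_w\cdots$ for as long as possible: $a_n$ is the least element above the earlier ones whose initial segment lies in $C_{n\bmod2}$. By induction and unboundedness, for each $n$ there is a well-order in which $a_n$ exists. Given the Suslin functional, this property of $n$ and $w$ is quantifier-free. So $\QFAC^{0,1}$ yields a sequence of such well-orders. In a well-order longer than their sum, all $a_n$ exist and have a supremum. By closure, its initial segment lies in $C_0\cap C_1$, a contradiction.
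\end{proof}

\appendix
\section{Type structures}\label{app}
We prove Lemma~\ref{types}. For each finite type $\sigma$, we define a set $A_\sigma$ of \emph{objects} and a set $P_\sigma$ of maps $M_1\to A_\sigma$, called \emph{families}.
\begin{itemize}
\item $A_0:=M_0$, and $P_0$ consists of the maps $x\mapsto G(x)(0)$ for $G\in\CC$.
\item $A_{\sigma\to\tau}$ consists of the functions $f:A_\sigma\to A_\tau$ such that $f\circ s\in P_\tau$ for all $s\in P_\sigma$.
\item $P_{\sigma\to\tau}$ consists of the maps $t:M_1\to A_{\sigma\to\tau}$ such that $x\mapsto t(G(x))(s(x))$ is in $P_\tau$ for all $G\in\CC$ and $s\in P_\sigma$.
\end{itemize}
By induction on types, constant maps are families, and families are closed under precomposition with members of $\CC$.

\smallskip

First, every typed $\lambda$-term has a value, and substituting families for its free variables gives a family. This follows by induction on terms. For application, take $G$ to be the identity. For abstraction, the induction hypothesis for constant families shows that the value is an object. The induction hypothesis for families precomposed with $G$ shows that we obtain a family. In particular, the combinators exist. Extensionality holds because objects are functions.

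\smallskip

Second, we identify the low types. Every $f\in M_1$ lies in $A_1$, since $\CC$ contains the arithmetical maps. Conversely, if $f\in A_1$, then $f(x(0))=G(x)(0)$ for some $G\in\CC$ and all $x$. Applying $G^\infty$ to the real whose $i$-th column is constantly $i$ shows that $f\in M_1$. So $A_1=M_1$.

Every member of $\CC$ lies in $P_1$, by pairing and composition with evaluation. Conversely, if $t\in P_1$, there is $G\in\CC$ with $G(\langle n\rangle*x)(0)=t(x)(n)$ for all $n$ and $x$. Then $t$ is a composition of $G^\infty$ with arithmetical maps. So $P_1=\CC$, and therefore $A_{1\to1}=\CC$ and $A_2=P_0$. In the same way, pairing of numbers identifies the families of type $0\to0\to0$ with members of $\CC$.

\smallskip

Finally, the arithmetic operations, the recursor $\mathbf R_0$ and Feferman's $\mu$ are arithmetically definable in $M$. Applied to families, they therefore give families. As in the abstraction step, it follows that they are objects. A quantifier-free formula is equivalent to an equation $t=0$. Quantifier-free induction holds because $\lambda n.t$ belongs to $M_1$, and $\QFAC^{1,0}$ is witnessed by $\lambda x.\mu(\lambda n.t)$. Hence the structure is a model of $\ACAo$. \qed

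\end{document}
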